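\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exam}[thm]{Example}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title[Hankel determinants of weighted sums of digits]{Hankel determinants of weighted sums of digits in every base and with every shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s_\w$ be the sum-of-digits function in base $b\geq 2$ with arbitrary complex weights. We give a closed form for $\det[s_\w(i+j)]_{0\leq i,j<n}$, valid for every $n$ and every $b$. For $b=2$ and unit weights it solves a problem of Allouche and Shallit. Previously, Sobolewski and Ulas had found a recursion for $b=2$ and closed forms along special sequences of indices.

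We also evaluate all the shifted determinants $\det[s_\w(r+i+j)]$. For the ordinary sum of digits we show that their zeros are described by the holes of a Sierpi\'nski carpet. In base $2$ the only zero is the trivial one.

For $b=2$ and weights $t^j$, we prove the conjecture of Sobolewski and Ulas on vanishing at doubled roots of unity. We also show that all roots satisfy $|t|<(3+\sqrt5)/2$, and that this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hankel determinant} of order $n$ and shift $r$ of a sequence $(a_k)_{k\geq0}$ is
\[
\det[a_{r+i+j}]_{0\leq i,j<n}.
\]
The zeros of this array determine the shape of the Pad\'e table of $\sum a_kx^k$, and non-vanishing results lead to bounds on irrationality exponents~\cite{BHWY}. Up to signs, the array is the \emph{number wall} of the sequence, whose zeros are known to form square windows~\cite{L}.

For digital sequences the subject begins with Allouche, Peyri\`ere, Wen and Wen~\cite{APWW}. They treated the Thue--Morse sequence by sorting rows and columns according to parity and computing modulo $2$. Wen and Wu~\cite{WW} obtained analogous recurrences for the Cantor sequence, and Robertson and Soffer Aranov~\cite{RS} studied fractals in number walls of Cantor sequences over finite fields. Recently Han~\cite{Han} proved non-vanishing for Stern's sequence by finding the $2$-adic valuations of the determinants.

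The values themselves are known in fewer cases. Fokkink, Kraaikamp and Shallit~\cite{FKS} found them for the period-doubling sequence with shift $0$. Sobolewski and Ulas~\cite{SU} extended that evaluation to first differences of weighted binary sums of digits, and went on to study the sums themselves. Their paper is the closest predecessor of this one.

\subsection{The present work}

The following problem is due to Allouche and Shallit \cite[p.~208, Problem~4]{AS}.

\begin{prob}\label{prob:AS}
Let $s$ be the binary sum of digits. Express $\det[s(i+j)]_{0\leq i,j<n}$ in a simple closed form.
\end{prob}

More generally, fix a base $b\geq2$ and complex weights $\w=(w_j)_{j\geq0}$. For $k=\sum\eps_jb^j$ with $0\leq\eps_j<b$, put $s_\w(k):=\sum\eps_jw_j$, and let
\[
\HH^{(r)}_\w(n):=\det[s_\w(r+i+j)]_{0\leq i,j<n},\qquad \HH_\w(n):=\HH^{(0)}_\w(n).
\]
The main theorem of Sobolewski and Ulas \cite[Theorem~4.2]{SU} is a recursion for the case $b=2$, $r=0$. From it they solve Problem~\ref{prob:AS} for $n=\lceil 2^{k+2}/3\rceil$, $n=2^k$ and $n=2^k\pm1$. They leave open a closed form for general $n$, and pose other bases and nonzero shifts as problems \cite[Problems 6.7 and 6.8]{SU}.

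We treat all three questions. Theorem~\ref{thm:rec} is a recursion, and Theorem~\ref{thm:explicit} an explicit formula, for all $b$, $n$ and $r$. For $r=0$ the formula becomes a product of linear forms in the weights times a sum with one term per digit, or a pure product (Theorem~\ref{thm:closed}).

In particular, Problem~\ref{prob:AS} has the following answer. Let $n\geq2$ and write $n-1=\sum_{j=0}^k\eps_j2^j$ with $\eps_k=1$ and $\eps_{k+1}=0$. Let $\rho$ be the number of maximal runs of $1$s in this expansion, and put
\begin{equation}\label{eq:ae}
\begin{aligned}
a_j&=\min\{a\geq1:\eps_{j+a}\neq\eps_j\},\\
e_j&=\min\bigl\{2^j,\ \bigl|((2n-1)\bmod 2^{j+2})-2^{j+1}\bigr|\bigr\}.
\end{aligned}
\end{equation}
Then
\begin{equation}\label{eq:AS}
\det[s(i+j)]_{0\leq i,j<n}=(-1)^{\binom{n-1}{2}+\rho}
\Biggl(\sum_{j=0}^k\frac{2^{a_j-1}}{2^{a_j}-1}\Biggr)\prod_{j=0}^k(2^{a_j}-1)^{e_j}.
\end{equation}

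Theorem~\ref{thm:zeros} lists all pairs $(n,r)$ at which the determinant of the ordinary sum of digits vanishes, in any base. For $b=2$ it says that
\[
\det[s(r+i+j)]_{0\leq i,j<n}\neq0\qquad\text{for all }n\geq1,\ r\geq0\text{ with }(n,r)\neq(1,0).
\]

Finally, let $\HH(n,t)$ denote $\HH_\w(n)$ for $b=2$ and $w_j=t^j$. We find the exact multiplicity of $2\zeta$ as a root of $\HH(n,t)$ for each root of unity $\zeta\neq1$, and deduce \cite[Conjecture~5.7]{SU}. We prove the optimal bound on the roots that was suggested by computations in~\cite{SU}. We answer \cite[Questions 6.2--6.4]{SU}, all in the affirmative.

Two ingredients are borrowed. Sorting by residue classes goes back to~\cite{APWW}, and the use of first differences, together with the bordered determinant called $T$ below, comes from~\cite{SU}. The recursion in~\cite{SU} removes the leading digit of $n$. Ours removes the last digits of two indices at once, and can be solved because it acts as an averaging rule on a triangulation of the plane.

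Section~\ref{sec:not} fixes notation. Section~\ref{sec:shift} deals with arbitrary shifts, Section~\ref{sec:closed} with shift $0$, and Section~\ref{sec:t} with the polynomials $\HH(n,t)$. Section~\ref{sec:q} records two remaining problems.

\section{Notation and conventions}\label{sec:not}

We write $\N=\{0,1,\ldots\}$ and $y_+=\max(y,0)$. For $k\geq1$, let $\nu_b(k)$ be the largest $\nu$ with $b^\nu\mid k$. The symbols $\one$ and $J$ denote a column and a matrix of ones. Rows and columns are numbered from $0$. Matrices may have no rows or no columns, and the empty determinant is $1$. We put $\w^{(j)}=(w_j,w_{j+1},\ldots)$, $\w'=\w^{(1)}$ and $\delta_\w(k)=s_\w(k)-s_\w(k-1)$.

Our determinants are indexed by \emph{points}
\[
z=\bigl(m+\tfrac\kappa2,\ h+\tfrac\kappa2\bigr),\qquad m,h\in\N,\quad m\leq h,\quad\kappa\in\{0,1\}.
\]
We call $z$ a \emph{corner} if $\kappa=0$ and a \emph{center} if $\kappa=1$. For a center $z$, let $Q(z)=[m,m+1]\times[h,h+1]$. Define
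\[
D_\w(z)=[\delta_\w(h+i-j)]_{0\leq i<m+\kappa,\ 0\leq j<m}.
\]
For a corner we put $G_\w(z;x)=\det(D_\w(z)-xJ)$. For a center we put
\[
T_\w(z)=\det[D_\w(z)\mid\one],\qquad H_\w(z)=\det[D_\w(z)\mid\mathbf s],
\]
where $\mathbf s=(s_\w(h+i))_{0\leq i\leq m}$. Column operations give $H_\w(z)=\det[s_\w(h+i-j)]_{0\leq i,j\leq m}$. Reversing the columns, we obtain
\begin{equation}\label{eq:dict}
\HH^{(r)}_\w(n)=(-1)^{\binom n2}H_\w\bigl(n-\tfrac12,\ n+r-\tfrac12\bigr).
\end{equation}

Given a point $z$, write $m=bm'+\eps$ and $h=bh'+\eta$ with $0\leq\eps,\eta<b$. We attach to $z$ the numbers
\[
\gamma=\eps+\eta+\kappa,\quad \alpha=|\eps-\eta|,\quad\beta=|\gamma-b|,\quad
p=\min(\eps,\eta,b-\kappa-\eps,b-\kappa-\eta),
\]
the center $z'=(m'+\frac12,h'+\frac12)$, and two adjacent corners of $Q(z')$:
\[
U=\begin{cases}(m'+1,h')&\text{if }\eps>\eta,\\(m',h'+1)&\text{if }\eps\leq\eta,\end{cases}
\qquad
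V=\begin{cases}(m'+1,h'+1)&\text{if }\gamma>b,\\(m',h')&\text{if }\gamma\leq b.\end{cases}
\]
The \emph{children} of $z$ are $\alpha$ copies of $U$, $\beta$ copies of $V$ and $2p+\kappa$ copies of $z'$. From $p=\min(\eps,\eta)-(\gamma-b)_+$ one checks that
\begin{equation}\label{eq:mean}
z\text{ has exactly }b\text{ children, and their sum is }z.
\end{equation}
Terms involving $U$ are omitted when $\alpha=0$, and terms involving $V$ when $\beta=0$.

For $p\leq1$ we also need the sign $\sigma(z)=(-1)^{m'((b-1)\eta+p)+\chi}$, where $\chi$ is given by the following table.
\[
\begin{array}{c|l}
(\kappa,p)&\chi\\\hline
(0,0)&0\\
(0,1)&\eps\eta+1\text{ if }\eps=b-1,\text{ and }\eps+1\text{ otherwise}\\
(1,0)&\eps\text{ if }\eta=b-1,\text{ and }\eps\eta\text{ otherwise}\\
(1,1)&0\text{ if }\eta=b-2,\text{ and }(\eps+1)\eta\text{ otherwise}
\end{array}
\]

\section{Formulas for the determinants $\HH^{(r)}_\w(n)$}\label{sec:shift}

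\subsection{Recurrence relations}

In this subsection the only property of $s_\w$ that we use is
\begin{equation}\label{eq:digit}
s_\w(bk+c)=s_{\w'}(k)+cw_0\qquad(0\leq c<b).
\end{equation}
Fix a point $z$. For any point $W$ put $E(W)=D_{\w'}(W)-bw_0J$. Let $A=E(z')$, which has size $(m'+1)\times m'$. Let $A^*$ be obtained from $A^T$ by reversing the order of the rows and of the columns.

\begin{lem}\label{lem:blocks}
Let $B=D_\w(z)-w_0J$. For $0\leq c<b$, let $B_c$ be the submatrix of $B$ with rows $i\equiv c-\eta$ and columns $j\equiv c\pmod b$. Then $B$ vanishes outside these blocks, and
\[
B_c=\begin{cases}
E(V)&\text{if }c<\gamma-b\text{ or }c\geq\gamma,\\
A^*&\text{if }(\gamma-b)_+\leq c<\min(\eps,\eta),\\
E(U)&\text{if }\min(\eps,\eta)\leq c<\max(\eps,\eta),\\
A&\text{if }\max(\eps,\eta)\leq c<\min(\gamma,b).
\end{cases}
\]
The four cases occur $\beta$, $p$, $\alpha$ and $p+\kappa$ times, respectively.
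\end{lem}

\begin{proof}
Put $e(k)=\delta_{\w'}(k)-bw_0$. By \eqref{eq:digit}, $\delta_\w(k)-w_0$ equals $e(k/b)$ if $b\mid k$, and $0$ otherwise. This gives the first claim. The block $B_c$ has $m'$ columns, and one more if $c<\eps$. If $c\geq\eta$, its $(i,j)$ entry is $e(h'+i-j)$, and it has $m'$ rows, and one more if $c<\gamma$. If $c<\eta$, its $(i,j)$ entry is $e(h'+1+i-j)$, and it has $m'$ rows, and one more if $c<\gamma-b$. Since $\gamma-b\leq\min(\eps,\eta)$, the list follows.
\end{proof}

To state the recursion, we put, for $W\in\{U,V\}$,
\[
g_W=G_{\w'}(W;bw_0)=\det E(W),\qquad
\lambda_W=\frac{\partial_xG_{\w'}(W;bw_0)}{g_W}=-\one^TE(W)^{-1}\one,
\]
and
\[
\Pi=g_U^\alpha g_V^\beta,\qquad \Sigma=\alpha\lambda_U+\beta\lambda_V,\qquad
\theta=\alpha-\binom{\alpha+1}2w_0\lambda_U+\binom{\beta+1}2w_0\lambda_V.
\]
The products $\Pi\Sigma$ and $\Pi\theta$ are polynomials in the weights, and are read as such.

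\begin{thm}\label{thm:rec}
For every point $z$ and all weights the following formulas hold.
\begin{enumerate}[label=(\alph*)]
\item If $z$ is a corner and $p=0$, then $G_\w(z;x)=\sigma(z)\,\Pi\,(1+(x-w_0)\Sigma)$.
\item If $z$ is a corner and $p=1$, then $G_\w(z;x)=\sigma(z)\,\Pi\,(w_0-x)\,T_{\w'}(z')^2$.
\item If $z$ is a center and $p=0$, then
\[
\begin{bmatrix}H_\w(z)\\T_\w(z)\end{bmatrix}
=\sigma(z)\,\Pi\begin{bmatrix}1&w_0\theta\\0&1\end{bmatrix}
\begin{bmatrix}H_{\w'}(z')\\T_{\w'}(z')\end{bmatrix}.
\]
\item If $z$ is a center and $p=1$, then $T_\w(z)=0$ and $H_\w(z)=\sigma(z)\,\Pi\,w_0^2\,T_{\w'}(z')^3$.
\item If $p\geq2$, then $G_\w(z;x)=0$ for a corner, and $T_\w(z)=H_\w(z)=0$ for a center.
\end{enumerate}
\end{thm}

\begin{proof}
These are polynomial identities in $x$, $w_0$ and the values $s_{\w'}(k)$. We treat all of these as independent indeterminates and define $s_\w$ by \eqref{eq:digit}. Then $g_U$, $g_V$ and $T':=T_{\w'}(z')$ are nonzero. So is $\det A_0$, where $A_0$ is $A$ without its last row. Note that
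\[
\det[A\mid\one]=T',\qquad\det\begin{bmatrix}A^*\\\one^T\end{bmatrix}=(-1)^{m'}T'.
\]
Each block $A^*$ has more columns than rows, so $\operatorname{rank}B\leq m-p$. Since $J$ has rank at most one and $T_\w(z)=\det[B\mid\one]$, this proves (e) and the first claim of (d).

\emph{Signs.} Let $p\leq1$. We match the $i$th row of each block with its $i$th column whenever both exist. The last rows of the blocks $A$ remain unmatched. If $p=1$, the last row of the first block $A$ is matched with the last column of $A^*$. If $\kappa=1$, the last row of the last block $A$ is matched with the appended column $\one$ or $\mathbf s$. This defines a permutation $\pi$ of $\{0,\ldots,m+\kappa-1\}$.

On each of the first $m'$ groups of $b$ consecutive indices, $\pi$ acts as the rotation $\tau:i\mapsto i+\eta$ of $\Z/b\Z$, which has sign $(-1)^{(b-1)\eta}$. Let $\tau^-$ be $\tau$ with $b-1$ deleted from its cycle; for $\eta\neq0$ it has the opposite sign. By Lemma~\ref{lem:blocks}, on the last $\eps+\kappa$ indices $\pi$ acts as follows.
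\begin{itemize}
\item In (a), it is the identity.
\item In (b), it is an $\eps$-cycle if $\eps=1$ or $\eta\in\{1,b-1\}$, and $\tau^-$ if $\eps=b-1$.
\item In (c), it is the identity if $\eps\eta=0$, it is $\tau$ if $\eps=b-1$, and it is an $(\eps+1)$-cycle if $\eta=b-1$.
\item In (d), it is an $\eps$-cycle together with a fixed point if $\eps=1$ or $\eta=1$. It is the square of an $(\eps+1)$-cycle if $\eta=b-2$, and $\tau^-$ times a transposition if $\eps=b-2$.
\end{itemize}
In each case this last permutation has sign $(-1)^\chi$. Hence $\sigma(z)=(-1)^{m'p}\sgn\pi$. Below we reorder the columns so that matched pairs lie on the diagonal, which contributes the factor $\sgn\pi$.

\emph{Parts (a) and (b).} We have $G_\w(z;x)=\det B+(w_0-x)\one^T(\operatorname{adj}B)\one$. In (a) all blocks are square, so $\det B=\sgn\pi\cdot\Pi$ and $\one^TB^{-1}\one=-\Sigma$. In (b), $\det B=0$, and a cofactor can be nonzero only at a row of $A$ and a column of $A^*$. Summing these cofactors gives
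\begin{equation}\label{eq:pair}
\one^T(\operatorname{adj}B)\one=\sgn\pi\cdot\det[A\mid\one]\cdot\det\begin{bmatrix}A^*\\\one^T\end{bmatrix}\cdot\Pi=\sigma(z)\,\Pi\,T'^2.
\end{equation}

\emph{Part (d).} Let $f$ be the vector of cofactors of the last column of $[A\mid\one]$. Then $f^TA=0$, $f^T\one=T'$, and the last entry of $f$ is $\det A_0$. The two blocks $A$ have consecutive labels $c$ and $c+1$. Let $y$ equal $f$ on the rows of $B_{c+1}$, $-f$ on the rows of $B_c$, and $0$ elsewhere. By \eqref{eq:digit},
\[
y^T[B+w_0J\mid\mathbf s]=(0,\ldots,0,w_0T').
\]
Replace the row that is last in $B_{c+1}$ by this combination. This multiplies the determinant by $\det A_0$. Now expand along that row. The remaining minor has the form treated in (b), with $x=0$ and one additional square block $A_0$. The computation \eqref{eq:pair} yields
\[
H_\w(z)\det A_0=w_0T'\cdot w_0\,\sigma(z)\,\Pi\,T'^2\det A_0.
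\]

\emph{Part (c).} After reordering, $[B\mid\one]$ is block triangular, so $T_\w(z)=\sigma(z)\Pi T'\neq0$. Let $y$ be the unique vector with $y^TD_\w(z)=0$ and $y^T\one=1$. Expansion along the last column gives $H_\w(z)/T_\w(z)=y^T\mathbf s$.

Let $y_c$ be the part of $y$ on the rows of $B_c$, and let $\mu_c=y_c^T\one$. Then $y_c^TB_c=-w_0\one^T$. In particular, $\mu_c=w_0\lambda_W$ for a square block $B_c=E(W)$.

Each square block differs from $A$ by one row or column. The matrices $E(m',h')$ and $E(m',h'+1)$ are $A$ without its last and first row, respectively. In these cases we pad $y_c$ with a zero in the missing position to get $\hat y_c$. The matrices $E(m'+1,h')$ and $E(m'+1,h'+1)$ are $A$ with an extra last and first column, respectively. In these cases, and for the block $A$ itself, we put $\hat y_c=y_c$.

We always have $\hat y_c^TA=-w_0\one^T$. Therefore $Y=\sum_c\hat y_c$ satisfies $Y^T\one=1$ and $Y^TD_{\w'}(z')=Y^TA+bw_0\one^T=0$. It follows that
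\[
Y^T\mathbf s'=H_{\w'}(z')/T',\qquad\text{where }\mathbf s'=(s_{\w'}(h'+i))_{0\leq i\leq m'}.
\]

Let $l=(\gamma-b)_+$. For $c\geq l$, by \eqref{eq:digit} the rows of $B_c$ contribute $\hat y_c^T\mathbf s'+cw_0\mu_c$ to $y^T\mathbf s$. For $c<l$ we have $B_c=E(m'+1,h'+1)$, and the corresponding entries of $\mathbf s$ are
\[
s_{\w'}(h'+1+i)+cw_0=s_{\w'}(h'+i)+(c+b)w_0+(B_c)_{i,0}.
\]
These rows thus contribute $\hat y_c^T\mathbf s'+(c+b)w_0\mu_c-w_0$. As $\sum\mu_c=1$, we get
\[
y^T\mathbf s=Y^T\mathbf s'+w_0\sum_{k=0}^{b-1}k\,\mu_{(l+k)\bmod b}.
\]
The block with label $(l+k)\bmod b$ is $E(U)$ for $k<\alpha$, it is $A$ for $k=\alpha$, and it is $E(V)$ for $k>\alpha$. Hence the last sum equals $\alpha+\sum_k(k-\alpha)\mu_{(l+k)\bmod b}=\theta$.
\end{proof}

\subsection{The zero set}

A \emph{hole of level} $j\in\N$ is an open square
\[
b^j\cdot\bigl((bk+1,\,bk+b-1)\times(bl+1,\,bl+b-1)\bigr),\qquad k,l\in\N.
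\]
For $b=2$ there are no holes. For $b=3$ these are the squares removed in the construction of the unbounded Sierpi\'nski carpet. Directly from the definition, $z$ lies in a hole of level $0$ if and only if $p+\kappa\geq2$. For a center, $Q(z)$ is contained in a hole of level $0$ if and only if $p\geq2$. Higher levels are handled by the next lemma.

\begin{lem}\label{lem:holes}
\begin{enumerate}[label=(\alph*)]
\item A point $z$ lies in a hole of positive level if and only if one of its children lies in a hole. For a center, this happens if and only if $z'$ lies in a hole.
\item Let $z$ be a center. If $p\geq1$, then $Q(z)$ is contained in a hole of positive level if and only if $z'$ lies in a hole. If $p=0$, this happens if and only if some corner among the children of $z$ lies in a hole.
\end{enumerate}
\end{lem}

\begin{proof}
The holes of positive level are the sets $b\Omega$, where $\Omega$ is a hole. Since $\Omega$ is an open square with integer vertices, it has three properties. It contains a given interior point of $Q(z')$ if and only if it contains $z'$. It contains a given inner point of an edge of $Q(z')$ if and only if it contains an endpoint of that edge. If it contains a corner of $Q(z')$, then it contains $z'$.

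By \eqref{eq:mean}, $z/b$ is the mean of the children. If $2p+\kappa>0$, it is interior to $Q(z')$. Otherwise it is the only child or an inner point of the edge $UV$. This proves (a).

If $p\geq1$, then $Q(z)/b$ is interior to $Q(z')$. If $p=0$ and $\alpha\beta>0$, it meets the boundary of $Q(z')$ in a segment of inner points of $UV$. If $p=0$ and $\alpha\beta=0$, it meets the boundary in the only corner that is a child and in inner points of the two edges at that corner. This proves (b).
\end{proof}

\begin{thm}\label{thm:zeros}
Suppose that $w_0\geq w_1\geq\cdots$ are positive real numbers.
\begin{enumerate}[label=(\alph*)]
\item If a corner $z$ lies in a hole, then $G_\w(z;x)=0$ for all $x$. Otherwise, for $x>w_0$ we have $G_\w(z;x)\neq0$ and
\[
0\leq\frac{\partial_xG_\w(z;x)}{G_\w(z;x)}\leq\frac1{x-w_0}.
\]
\item For a center $z$, we have $T_\w(z)=0$ if and only if $z$ lies in a hole. If $z\neq(\frac12,\frac12)$ lies in no hole, then $H_\w(z)/T_\w(z)>0$.
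\item Let $n\geq1$, $r\geq0$ and $(n,r)\neq(1,0)$. Then $\HH^{(r)}_\w(n)=0$ if and only if the square $[n-1,n]\times[n+r-1,n+r]$ is contained in a hole.
\end{enumerate}
The determinants that vanish here vanish for all complex weights.
\end{thm}

\begin{proof}
By \eqref{eq:dict}, part (c) says that for a center $z\neq(\frac12,\frac12)$ we have $H_\w(z)=0$ exactly when $Q(z)$ is contained in a hole. We prove all the claims together by induction on the second coordinate of $z$. The arguments for vanishing will not use the hypothesis on $\w$.

At $(0,0)$ and $(0,1)$ we have $G_\w=1$. At $(1,1)$ we have $G_\w=w_0-x$. At $(\frac12,\frac12)$ we have $T_\w=1$ and $H_\w=0$. None of these four points lies in a hole, and every other point has a larger second coordinate than its children.

If $z$ lies in a hole, then $p+\kappa\geq2$ or a child lies in a hole. Theorem~\ref{thm:rec} then gives $G_\w(z;x)=0$ or $T_\w(z)=0$, as appropriate.

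Suppose that $z$ lies in no hole. Then $p+\kappa\leq1$ and no child lies in a hole. Since $bw_0>w_1$, the inductive hypothesis gives $\Pi\neq0$ and, for each corner $W$ among the children,
\[
0\leq w_0\lambda_W\leq\frac{w_0}{bw_0-w_1}\leq\frac1{b-1}.
\]
If $z$ is a corner, then $\Sigma\geq0$ and $G_\w(z;x)\neq0$. The logarithmic derivative is $\Sigma/(1+(x-w_0)\Sigma)$ or $1/(x-w_0)$, which proves (a).

If $z$ is a center, then $T_\w(z)\neq0$. Since $\alpha+1\leq b\leq2(b-1)$, we have
\[
\theta\geq\alpha\Bigl(1-\frac{\alpha+1}{2(b-1)}\Bigr)\geq0.
\]
Thus $H_\w(z)/T_\w(z)=H_{\w'}(z')/T_{\w'}(z')+w_0\theta>0$ when $z'\neq(\frac12,\frac12)$. When $z'=(\frac12,\frac12)$, we have $U=(0,1)$ and $\lambda_U=0$, so $\theta\geq\alpha$. If moreover $\alpha=0$, then $m=h=b-1$, $V=(1,1)$ and $\lambda_V>0$. Either way $\theta>0$, which proves (b).

It remains to prove (c) for a center lying in a hole. The case $p\geq2$ is immediate. If $p=1$, then by Theorem~\ref{thm:rec}(d), $H_\w(z)=0$ exactly when a child lies in a hole, and Lemma~\ref{lem:holes} applies. If $p=0$, then $z'$ lies in a hole, so $T_{\w'}(z')=0$ and $H_\w(z)=\pm\Pi H_{\w'}(z')$. If $H_{\w'}(z')=0$, then $Q(z')$ is contained in a hole, and so $\Pi=0$. Hence $H_\w(z)=0$ if and only if $\Pi=0$, and Lemma~\ref{lem:holes}(b) completes the proof.
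\end{proof}

\subsection{Explicit formulas}

We now solve the recursion, treating the weights as indeterminates. For $j\geq1$ put $u_j=w_j-bw_{j-1}$. For a corner $W$ lying in no hole, define $\lambda_j(W)$ and $\phi_j(W)$ as follows. If the first coordinate of $W$ is $0$, then $\lambda_j(W)=0$ and $\phi_j(W)=1$. Otherwise, with $p,\alpha,\beta,U,V$ attached to $W$, let
\begin{equation}\label{eq:cf}
\begin{aligned}
\lambda_j(W)&=-\frac1{u_j},&\phi_j(W)&=\sigma(W)u_j&&\text{if }p=1,\\
\lambda_j(W)&=\frac{\Sigma}{1-u_j\Sigma},&\phi_j(W)&=\sigma(W)(1-u_j\Sigma)&&\text{if }p=0,
\end{aligned}
\end{equation}
where $\Sigma=\alpha\lambda_{j+1}(U)+\beta\lambda_{j+1}(V)$. Thus $\lambda_j(W)$ is a finite branched continued fraction. By Theorem~\ref{thm:rec} it is the logarithmic derivative of $G_{\w^{(j)}}(W;x)$ at $x=bw_{j-1}$, and by Theorem~\ref{thm:zeros} no denominator is zero.

For a center $z$ put $z_0=z$ and $z_{j+1}=z_j'$. For a corner $W$ put
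\[
\omega_j(W)=\bigl(b^j-\|z-b^jW\|_1\bigr)_+.
\]

\begin{thm}\label{thm:explicit}
Let $z\neq(\frac12,\frac12)$ be a center. If $Q(z)$ is contained in a hole, then $H_\w(z)=0$. Otherwise, let
\[
P(z)=\prod_{j\geq0}\sigma(z_j)\ \prod_{j\geq1}\ \prod_{W:\,\omega_j(W)>0}\phi_j(W)^{\omega_j(W)}.
\]
\begin{enumerate}[label=(\alph*)]
\item If $p(z_j)=0$ for all $j$, then $T_\w(z)=P(z)$ and
\[
H_\w(z)=P(z)\sum_{j\geq0}\Bigl(\alpha_jw_j-\tbinom{\alpha_j+1}2w_j^2\lambda_{j+1}(U_j)+\tbinom{\beta_j+1}2w_j^2\lambda_{j+1}(V_j)\Bigr),
\]
where $\alpha_j,\beta_j,U_j,V_j$ are attached to $z_j$.
\item If $\ell$ is the least index with $p(z_\ell)>0$, then $H_\w(z)=w_\ell^2P(z)$.
\end{enumerate}
For each $j$, at most two corners $W$ occur in the product.
\end{thm}

\begin{proof}
We first count the descendants of $z$. Cut each unit square of the integer grid into four triangles along its diagonals, and let $F$ be a function that is affine on each closed triangle. The children of a point $y$ are vertices of one triangle, so by \eqref{eq:mean} the sum of $F$ over them is $bF(y/b)$. The function $y\mapsto F(y/b)$ is again affine on each triangle. By induction, the sum of $F$ over the $j$th generation of descendants of $z$ is $b^jF(z/b^j)$.

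Taking $F(y)=(1-\|y-W\|_1)_+$, we see that the corner $W$ occurs $\omega_j(W)$ times in generation $j$. Only corners of a triangle containing $z/b^j$ can occur. Taking $F$ equal to $1$ at one center and $0$ at all other vertices, we see that the only center in generation $j$ is $z_j$. It occurs an odd number of times, because each point has $2p+\kappa$ centers among its children. For large $j$ the only descendants are $(0,0)$, $(0,1)$ and $(\frac12,\frac12)$.

Give a descendant $y$ in generation $j$ the value $G_{\w^{(j)}}(y;bw_{j-1})$ if it is a corner, and $T_{\w^{(j)}}(y)$ if it is a center. For large $j$ all values are $1$. If $y$ lies in no hole, then neither do its descendants. By Theorem~\ref{thm:rec}, its value is then the product of the values of its children, multiplied by $\phi_j(y)$ for a corner and by $\sigma(y)$ for a center.

In case (a), $z$ lies in no hole, so $T_\w(z)=P(z)$. The formula for $H_\w(z)/T_\w(z)$ follows by iterating Theorem~\ref{thm:rec}(c).

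In case (b), $z_0,\ldots,z_\ell$ lie in holes, so their $T$-values vanish. We apply Theorem~\ref{thm:rec}(c) to $z_0,\ldots,z_{\ell-1}$; each step multiplies $H$ by the corresponding $\sigma\Pi$. Since $H_\w(z)\neq0$ by Theorem~\ref{thm:zeros}, we have $p(z_\ell)=1$, and Theorem~\ref{thm:rec}(d) applies to $z_\ell$. For the same reason, all the other children met in these steps lie in no hole. Expanding their values as before gives $w_\ell^2P(z)$.
\end{proof}

Only descendants of $z$ are needed in \eqref{eq:cf}. The formula for $\HH_\w^{(r)}(n)$ therefore involves $O(\log(n+r))$ quantities in total.

\section{Formulas for the determinants $\HH_\w(n)$}\label{sec:closed}

\subsection{The closed form}

For shift $0$ the continued fractions \eqref{eq:cf} telescope. Let $\CC$ be the set of nonnegative integers all of whose digits in base $b$ belong to $\{0,b-1\}$. For $b=2$ we have $\CC=\N$.

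Fix $n\geq2$. Let $\rho$ be the number of maximal runs of the digit $b-1$ in $n-1$, and let $I=\{j\in\N:b^{j+1}<2n-1\}$. For $j\in I$ write
\[
2n-1=2b^{j+1}k_j\pm\Delta_j,\qquad k_j\geq1,\quad 0\leq\Delta_j\leq b^{j+1},
\]
with integers $k_j,\Delta_j$, and put
\[
a_j=1+\nu_b(k_j),\qquad e_j=b^{j+1}-\max(b^j,\Delta_j),\qquad L_j=w_{j+a_j}-b^{a_j}w_j.
\]
If $\Delta_j=b^{j+1}$, then $e_j=0$ and the choice of $k_j$ will not matter.

\begin{thm}\label{thm:closed}
For every base $b\geq2$, all weights $\w$ and all $n\geq2$ we have
\[
\HH_\w(n)=(-1)^{\binom n2+(b-1)\rho}\,S\,\prod_{j\in I}L_j^{e_j},
\]
where $S$ is given as follows.
\begin{enumerate}[label=(\alph*)]
\item If $n-1\in\CC$, then
\[
S=-\frac{b-1}2\sum_{j\in I}\frac{b^{a_j}w_j^2}{L_j}.
\]
Here all $e_j$ are positive, so the denominators cancel.
\item If $n-1\notin\CC$ and $n-2\in\CC$, then $S=w_\ell^2$, where $\ell=\nu_b(n-1)$.
\item If $n-1\notin\CC$ and $n\in\CC$, then $S=(-1)^{\lfloor n/b^{\ell+1}\rfloor}w_\ell^2$, where $\ell=\nu_b(n)$.
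\item If none of $n,n-1,n-2$ belongs to $\CC$, then $S=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $m=n-1$ and $z=(m+\frac12,m+\frac12)$. We apply \eqref{eq:dict} and Theorem~\ref{thm:explicit}.

\emph{The cases.} We have $p(z_j)=0$ exactly when the $j$th digit of $m$ is $0$ or $b-1$. Hence $z$ lies in no hole exactly when $m\in\CC$. Suppose that $m\notin\CC$. Let $\ell$ be the highest position of a digit outside $\{0,b-1\}$, and let $M=\lfloor m/b^{\ell+1}\rfloor\in\CC$. Then $Q(z)$ is contained in a hole of level $\ell$ unless
\begin{equation}\label{eq:edge}
m=b^\ell(bM+1)\qquad\text{or}\qquad m+1=b^\ell(bM+b-1).
\end{equation}
These two alternatives are precisely (b) and (c), so (d) is proved. Under \eqref{eq:edge}, $Q(z)$ shares a corner with the square of a center lying in no hole, so $Q(z)$ is not contained in a hole. Also, $\ell$ is then the only index with $p(z_\ell)>0$.

\emph{The product.} All descendants of $z$ lie on the diagonal and have $\alpha=0$. Let $(k,k)$, with $k\geq1$, lie in no hole. If $b\nmid k$, then $p=1$. If $b\mid k$, then its children are $b$ copies of $(k/b,k/b)$, and \eqref{eq:cf} gives
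\[
\frac1{\lambda_j(k,k)}=\frac1{b\lambda_{j+1}(k/b,k/b)}-u_j,\qquad
\phi_j(k,k)=\frac{b\lambda_{j+1}(k/b,k/b)}{\lambda_j(k,k)}.
\]
Induction on $\nu=\nu_b(k)$ yields $1/\lambda_j(k,k)=bw_{j-1}-b^{-\nu}w_{j+\nu}$.

By the formula for $\omega_{j+1}$, a corner other than $(0,0)$ can occur in generation $j+1$ only for $j\in I$. It must be $W_j=(k_j,k_j)$, and its multiplicity is $b^{j+1}-\Delta_j$. When this is positive, we obtain
\begin{equation}\label{eq:diag}
\lambda_{j+1}(W_j)=-\frac{b^{a_j-1}}{L_j},\qquad
\phi_{j+1}(W_j)=\begin{cases}\sigma(W_j)L_j&\text{if }b\nmid k_j,\\L_j/L_{j+1}&\text{if }b\mid k_j.\end{cases}
\end{equation}
Thus $L_j$ occurs $b^{j+1}-\Delta_j$ times in the numerator of $P(z)$. It occurs in the denominator exactly when $j\geq1$, $\Delta_{j-1}<b^j$ and $b\mid k_{j-1}$. This condition is equivalent to $\Delta_j<b^j$, and implies $\Delta_{j-1}=\Delta_j$. The net exponent of $L_j$ is therefore $b^{j+1}-\Delta_j-(b^j-\Delta_j)_+=e_j$.

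\emph{The sum.} If $m\in\CC$, then $\alpha_j=0$ and $\beta_j=b-1$. The corner $V_j$ is a descendant in generation $j+1$. For $j\in I$ we have $\omega_{j+1}(0,0)=0$, so $V_j=W_j$ and $e_j>0$. For $j\notin I$ we have $V_j=(0,0)$. Now \eqref{eq:diag} turns the sum in Theorem~\ref{thm:explicit}(a) into the stated $S$.

\emph{The sign.} If $b$ is even, the table in Section~\ref{sec:not} gives $\sigma=1$ at every diagonal corner with $p\leq1$. If $b$ is odd, the multiplicities $b^{j+1}-\Delta_j$ are even. So corners contribute no sign.

For a diagonal center with data $m'$ and $\eps=\eta$, the table gives
\[
\sigma=\begin{cases}
1&\text{if }\eps=0,\\
(-1)^{(b-1)(m'+1)}&\text{if }\eps=b-1,\\
(-1)^{bm'}&\text{if }\eps=1,\ b\geq3,\\
(-1)^{m'}&\text{if }\eps=b-2,\ b\geq3.
\end{cases}
\]
If $b$ is odd, all elements of $\CC$ are even, so $\sigma(z_j)=1$ for all $j$, and the extra sign in (c) is $1$. If $b$ is even, a digit $b-1$ of $m$ contributes $-1$ exactly when the next higher digit is even. In cases (a)--(c) this happens once for each run. The exceptional digit contributes $1$ in (b), and $(-1)^M$ in (c), where $M=\lfloor n/b^{\ell+1}\rfloor$.
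\end{proof}

For $n-1\in\CC$ the proof also gives $T_\w(z)=(-1)^{(b-1)\rho}\prod_{j\in I}L_j^{e_j}$. When $b=2$, the determinant $(-1)^{\binom{n-1}2}T_\w(z)$ is the one denoted by $\widetilde{\mathcal G}_\w(n)$ in~\cite{SU}. Its factorization was described qualitatively in \cite[Proposition~3.7]{SU}.

\subsection{Special cases}

\begin{cor}\label{cor:binary}
Let $b=2$ and $2^k<n\leq2^{k+1}$. With $a_j$ and $e_j$ given by \eqref{eq:ae},
\[
\HH_\w(n)=(-1)^{\binom{n-1}2+\rho}
\Biggl(\sum_{j=0}^k\frac{2^{a_j-1}w_j^2}{2^{a_j}w_j-w_{j+a_j}}\Biggr)
\prod_{j=0}^k\bigl(2^{a_j}w_j-w_{j+a_j}\bigr)^{e_j}.
\]
In particular, \eqref{eq:AS} holds.
\end{cor}

\begin{proof}
Case (a) of Theorem~\ref{thm:closed} applies, with $I=\{0,\ldots,k\}$ and $k_j=\lfloor(n-1)/2^{j+1}\rfloor+\eps_j$. So the two definitions of $a_j$ and $e_j$ agree. The determinant is homogeneous of degree $n$ and not identically zero, whence $\sum e_j=n-1$. Replacing each $L_j$ by $-L_j$ now gives the stated sign.
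\end{proof}

\begin{exam}
Let all weights be $1$. For $b=2$ and $n=15$ we have $n-1=(1110)_2$, $(a_j)=(1,3,2,1)$ and $(e_j)=(1,1,4,8)$. The determinant is
\[
\Bigl(1+\frac47+\frac23+1\Bigr)\cdot7\cdot3^4=1836.
\]
For $b=10$, the only nonzero determinants of order $1\leq n<900$ are those with $n=2,9,10,11,90,91,92,99,100,101$.
\end{exam}

According to \cite[Conjecture~4.7]{SU}, $|\HH(n,1)|$ is monotone on certain intervals, and in particular increasing on $[22,33]$. This fails, since $|\HH(25,1)|=738$ and $|\HH(26,1)|=351$. However, the assertion about maxima in that conjecture is true.

\begin{cor}
For $2^k<n\leq2^{k+1}$ we have
\[
k+1\leq|\HH(n,1)|\leq|\HH(2^{k+1},1)|<|\HH(2^{k+1}+1,1)|.
\]
\end{cor}

\begin{proof}
After denominators are cancelled, the absolute value of \eqref{eq:AS} is a sum of $k+1$ positive integers, each nondecreasing in all $a_j$ and $e_j$. We have $a_j\leq k+1-j$ and $e_j\leq2^j$, with equality for $n=2^{k+1}$. For $n=2^{k+1}+1$ these values are the same, and there is one further index, with $a_{k+1}=1$.
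\end{proof}

\section{Vanishing and non-vanishing of $\HH(n,t)$}\label{sec:t}

In this section $b=2$, $w_j=t^j$ and $2^k<n\leq2^{k+1}$. Corollary~\ref{cor:binary} reads
\begin{equation}\label{eq:t}
\HH(n,t)=\pm\frac12R(t)\prod_{j=0}^k\bigl(t^j(t^{a_j}-2^{a_j})\bigr)^{e_j},\qquad
R(t)=\sum_{j=0}^k\frac{t^j}{(t/2)^{a_j}-1}.
\end{equation}
Note that $a_k=1$, and that $a_{j-1}\in\{1,a_j+1\}$ for $1\leq j\leq k$.

\subsection{Behavior at doubled roots of unity}

Let $d\geq2$. For $l=qd+v$ with $q\geq1$ and $1\leq v\leq d$, put
\[
z_{d,l}=2^v\,\frac{2^{qd}-1}{2^d-1}-\begin{cases}2&\text{if }v<d,\\1&\text{if }v=d.\end{cases}
\]
Let $A_d$ be the set of integers $2^ls+i$ with $l\geq d+1$, $s\geq1$ odd and $-z_{d,l}\leq i\leq z_{d,l}+1$. By \cite[Theorem~5.4]{SU}, $\HH(n,2\zeta)=0$ whenever $n\in A_d$ and $\zeta$ is a primitive $d$th root of unity. The converse is \cite[Conjecture~5.7]{SU}.

\begin{thm}
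Let $n,d\geq2$, let $\zeta$ be a primitive $d$th root of unity, and put $N_d=\sum_{j:\,d\mid a_j}e_j$. Then $\HH(n,t)$ vanishes at $t=2\zeta$ to order exactly $(N_d-1)_+$. Moreover, $\HH(n,2\zeta)=0$ if and only if $n\in A_d$.
\end{thm}

\begin{proof}
By Galois conjugation we may take $\zeta=e^{2\pi i/d}$. The product in \eqref{eq:t} vanishes to order $N_d$ at $2\zeta$.

If $N_d=0$, then $|\zeta^{a_j}-1|\geq|\zeta-1|$ for all $j$. The term $j=k$ of $R(2\zeta)$ has modulus $2^k/|\zeta-1|$, which exceeds the sum of the moduli of the others. So $R(2\zeta)\neq0$.

If $N_d>0$, then $R$ has at most a simple pole at $2\zeta$, with residue $\sum_{d\mid a_j}(2\zeta)^{j+1}/a_j$. The largest index in this sum has $a_j=d$, so its term again dominates. The pole is therefore present, and the first claim follows.

Now suppose that $N_d\geq2$; we must show that $n\in A_d$. Let $j$ be the largest index with $d\mid a_j$, and put $l=j+d$. Then $k_j=2^{d-1}s$ with $s$ odd, and
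\[
|2n-1-2^{l+1}s|=\Delta_j=2y+1,\qquad0\leq y\leq2^j-1.
\]
Thus $n\in A_d$ if $j\geq1$ and $y\leq z_{d,l}$. We have $z_{d,l}\geq2^j-1$ for $j\geq d$, and $z_{d,l}=2^j-2$ for $1\leq j<d$. The only case left is $j<d$ and $y=2^j-1$. Then $e_j=1$, and $n-1$ is congruent to $2^j$ or $2^j-1$ modulo $2^{j+1}$. Hence $a_i=j-i<d$ for $i<j$. This gives $N_d=1$, a contradiction.
\end{proof}

\subsection{The size of the roots}

Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^2=(3+\sqrt5)/2$.

\begin{thm}\label{thm:roots}
For $n\geq2$, every complex root of $\HH(n,t)$ satisfies $|t|<\varphi^2$. The number $-\varphi^2$ is a limit of real roots of these polynomials.
\end{thm}

\begin{proof}
Put $x=t/2$ and $c_a=(x-1)/(x^a-1)$. Define $Z_{-1}=0$ and $Z_j=c_{a_j}+Z_{j-1}/t$, so that $(x-1)R(t)=t^kZ_k$. Let $|t|\geq\varphi^2$. By \eqref{eq:t} we must show that $Z_k\neq0$.

We have $|x|>1.3$ and $|x|-1\geq1/(2\varphi)$. Hence $c_1=1$, $|c_2|\leq2\varphi$, and
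\[
|c_3|\leq\frac{|x|+1}{|x|^3-1}<2,\qquad
|c_a|\leq\frac1{(|x|-1)(|x|^2+1)}\leq\varphi\quad(a\geq4).
\]
We claim that
\begin{equation}\label{eq:Z}
|Z_j|<\varphi^2\ \text{ if }a_j=1,\qquad|Z_j|<2\varphi\ \text{ if }a_j\neq2.
\end{equation}
If $|x+1|\geq\frac12$, then all $|c_a|\leq2$. So $|Z_j|<2/(1-\varphi^{-2})=2\varphi$ for all $j$, and $|Z_j|<1+2/\varphi<\varphi^2$ when $a_j=1$.

If $|x+1|<\frac12$, then $|c_3|\leq1/(|x|^2-\frac12)<1$. We show by induction that $|Z_j|<\varphi^3$ if $a_j=2$, and $|Z_j|<\varphi^2$ otherwise. For $a_j=1$ we get $|Z_j|<1+\varphi=\varphi^2$. For $a_j\geq2$ we have $j=0$ or $a_{j-1}\neq2$, so $|Z_j|<|c_{a_j}|+1$. This is at most $2\varphi+1=\varphi^3$ if $a_j=2$, and at most $\varphi+1=\varphi^2$ if $a_j\geq3$. This proves \eqref{eq:Z}.

If $k=0$ or $a_{k-1}=1$, then $Z_k=1+Z_{k-1}/t\neq0$ by \eqref{eq:Z}. Otherwise $a_{k-1}=2$, and
\[
tZ_k=t+c_2+Z_{k-2}/t,\qquad|Z_{k-2}/t|<2/\varphi<\sqrt2.
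\]
Put $y=t+1$ and $Y=|y|^2$. Then $t+c_2=(y^2+1)/(y+1)$. Since $|t|^2>6$, we have $|y+1|^2=2Y+2-|t|^2<2Y-4$. On the other hand, $|y^2+1|^2\geq(Y-1)^2\geq2(2Y-4)$. Hence $|t+c_2|>\sqrt2$ and $Z_k\neq0$.

For the second claim, let $n-1$ have binary expansion $1(0011)^q$. As $q\to\infty$, for real $t<-2$ we have
\[
Z_k=1+(t+c_2)\sum_{i=1}^{2q}t^{-2i}\longrightarrow\frac{t(t^2+3t+1)}{(t+2)(t^2-1)}.
\]
The limit changes sign at $-\varphi^2$. So every interval around $-\varphi^2$ contains a root of $Z_k$ once $q$ is large.
\end{proof}

\begin{cor}
For each $D\geq1$, only finitely many algebraic numbers of degree at most $D$ are roots of some $\HH(n,t)$ with $n\geq2$.
\end{cor}

\begin{proof}
As $R(t)\sim2t^{k-1}$ at infinity, $\HH(n,t)\in\Z[t]$ has leading coefficient $\pm1$, which is also shown in \cite[Proposition~4.8]{SU}. The roots are thus algebraic integers, and Theorem~\ref{thm:roots} bounds all their conjugates. Hence their minimal polynomials of degree at most $D$ have bounded coefficients.
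\end{proof}

\subsection{Behavior at $t=-1$}

Question 6.2 of~\cite{SU} asks whether there are multiple roots other than $0$ and doubled roots of unity. Problem 6.1 there asks whether the set of $n$ with $\HH(n,t)=0$ is automatic for each fixed $t$.

\begin{prop}
The polynomial $\HH(55,t)$ is divisible by $(t+1)^2$. The set $\{n\geq2:\HH(n,-1)=0\}$ is not $2$-automatic.
\end{prop}

\begin{proof}
The product in \eqref{eq:t} does not vanish at $-1$. In the notation of the proof of Theorem~\ref{thm:roots}, $(x-1)R(t)=\sum c_{a_j}t^j$, where $c_1=1$ and $c_2=2/(t+2)$. For $n-1=(110110)_2$ this sum is $(1+c_2t+t^2)(1+t^3)$, and both factors vanish at $-1$.

If $n-1$ has expansion $(1100)^i110(1100)^l$, the sum equals $2(l-i)$ at $t=-1$. The words of this form with $i=l$ do not form a regular language. So the set of the numbers $n-1$ is not $2$-automatic, and neither is its translate by $1$.
\end{proof}

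\section{Further questions and problems}\label{sec:q}

For $r=0$ the continued fractions \eqref{eq:cf} reduce to reciprocals of linear forms. We have no such reduction for general $r$.

\begin{prob}
Describe the irreducible factors of $\HH^{(r)}_\w(n)$ as a polynomial in the weights.
\end{prob}

The non-vanishing in Theorem~\ref{thm:zeros} rests on positivity, and for the weights $t^j$ it covers only $0<t\leq1$.

\begin{prob}
Let $b=2$ and $w_j=t^j$. Locate the complex roots of $\HH^{(r)}_\w(n)$ for $r>0$. In particular, decide whether they are bounded uniformly in $n$ and $r$.
\end{prob}

\end{document}
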